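\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Metastability and the van der Waals--Maxwell theory\\ for actions of non-amenable sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

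\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-amenable sofic group and let $\Phi$ be an absolutely summable interaction on a $\Gamma$-subshift with the topological Markov property. We prove that every isolated pure equilibrium phase of $\Phi$ is metastable: it continues to an ergodic Gibbs measure for every nearby interaction, even when it has ceased to maximize the sofic pressure. Coexistence of such phases therefore persists on an open set of interactions, and the converse of the Lanford--Ruelle theorem fails on an open dense part of that set. No low temperature, monotonicity or symmetry is assumed.

On a full shift we show that every density, including those in a coexistence interval, is attained by an ergodic Gibbs measure in a suitable external field, and that the resulting isotherm obeys Maxwell's equal-area rule. For sofic approximations by expanders we prove the Gibbs phase rule in the whole Banach space of interactions. All three statements are false over $\ZZ^d$.

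\medskip\noindent
\emph{Keywords: sofic groups, Gibbs measures, equilibrium states, metastability, Gibbs phase rule, spectral gap.}

\smallskip\noindent
\emph{MSC2020:} 37D35, 37A35, 82B20, 82B26.
\end{abstract}

\section{Introduction}

On a full shift over $\ZZ^d$, the theorems of Dobrushin~\cite{Dob} and of Lanford and Ruelle~\cite{LR} identify the translation-invariant Gibbs measures of an absolutely summable interaction with its equilibrium measures. This identification rules out metastability. Once a phase stops maximizing the pressure, it stops being a Gibbs state, so that supercooled vapour and the loop in the van der Waals isotherm are absent. Rigorous versions of these phenomena have been obtained in the limit of infinite interaction range~\cite{LP,PL}. The Gibbs phase rule, which Ruelle~\cite{Rue} proposed as a general principle, is also false in the Banach space of interactions~\cite{DvE,Isr}.

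Barbieri and Meyerovitch~\cite{BM} proved one half of the identification over every sofic group: measures which maximize the sofic pressure of Chung~\cite{Chu} are Gibbs. The other half can fail. Jonasson and Steif~\cite{JS} showed that the low-temperature Ising model on a non-amenable graph of bounded degree has several Gibbs measures in a small non-zero field. Shriver~\cite{Shr2} showed that the free-boundary Ising state on a free group typically fails to be an equilibrium measure when it is not the only Gibbs state. These results concern the Ising model, and use a Peierls argument or the structure of a tree.

The purpose of this paper is to describe what replaces Dobrushin's theorem for general interactions. The answer is the classical van der Waals--Maxwell picture, which over a non-amenable sofic group holds exactly, with no limit in the range.

Throughout the introduction, $\Gamma$ is a non-amenable sofic group and $\Sigma$ is a sofic approximation sequence. We write $\cB$ for the Banach space of absolutely summable translation-invariant interactions. An invariant measure $\mu$ has \emph{spectral gap} if the mean-zero functions in $L^2(\mu)$ contain no almost invariant vectors. By Lemma~\ref{lem:gap} and Lemma~\ref{lem:expander}, this is automatic in each of the following cases:
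\begin{enumerate}
\item $\mu$ is a pure phase, that is, an invariant Gibbs measure with trivial tail;
\item $\mu$ is ergodic and $\Gamma$ has property (T);
\item $\mu$ has nonnegative sofic entropy and $\Sigma$ is an expander sequence.
\end{enumerate}

\begin{maintheorem}[Metastability]\label{thm:A}
Let $X$ be a $\Gamma$-subshift with the topological Markov property and nonnegative sofic topological entropy, and let $\Phi\in\cB$. Let $\mu$ be an equilibrium measure for $\Phi$ which has spectral gap and is weak-$*$ isolated among the ergodic equilibrium measures. Then every $\Phi'$ in a neighborhood of $\Phi$ has an ergodic Gibbs measure $\mu_{\Phi'}$, with $\mu_\Phi=\mu$, such that
\[
\mu_{\Phi'}\to\mu\quad\text{and}\quad h_\Sigma(\mu_{\Phi'})\to h_\Sigma(\mu)\qquad\text{as }\Phi'\to\Phi .
\]
The pressure of $\mu_{\Phi'}$ is a convex function of $\Phi'$, and its G\^ateaux derivative at $\Phi$ is the mean energy under $\mu$.
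\end{maintheorem}

The hypothesis covers the usual picture of a first-order transition, in which there are finitely many ergodic equilibrium measures and they are pure phases. If there are two or more, then all nearby interactions have several ergodic Gibbs measures. For an open dense set of these interactions, one of the Gibbs measures is not an equilibrium measure (Corollary~\ref{cor:open}). Over an amenable group, by contrast, a dense set of interactions on a full shift has a unique invariant Gibbs measure.

The second result follows the phases across the whole coexistence region. Let $X=A^\Gamma$ and let $u\colon A\to\RR$ be non-constant. The \emph{density} of an invariant measure is the mean of $u$ at one site, and $\Phi+bu$ denotes $\Phi$ in the external field $b$.

\begin{maintheorem}[Van der Waals loop and Maxwell's rule]\label{thm:B}
Let $\Phi$ be an absolutely summable interaction on $A^\Gamma$. For each $y\in(\min u,\max u)$ there are a field $b(y)\in\RR$ and an ergodic Gibbs measure $\nu_y$ for $\Phi+b(y)u$ with density $y$.

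If $\Phi$ has equilibrium measures with spectral gap and densities $y_1<y_2$, then these can be chosen so that
\[
\int_{y_1}^{y_2}b(y)\dd y=0 .
\]
If moreover no ergodic equilibrium measure for $\Phi$ has density in $(y_1,y_2)$, then $b$ takes both signs on that interval, and for no $y$ in it is $\nu_y$ an equilibrium measure for $\Phi+b(y)u$.
\end{maintheorem}

For the low-temperature Ising model on $\ZZ^2$, no ergodic Gibbs measure in any field has magnetization strictly between those of the two phases. Theorem~\ref{thm:B} says that such a gap cannot occur over a non-amenable sofic group, for any interaction.

\begin{maintheorem}[Gibbs phase rule]\label{thm:C}
Let $X$ be as in Theorem~\ref{thm:A} and suppose that $\Sigma$ is an expander sequence. Suppose that $\Phi\in\cB$ has exactly $k$ equilibrium measures $\mu_1,\dots,\mu_k$. Then there are arbitrarily small disjoint neighborhoods $N_j$ of $\mu_j$, a closed subspace $\cB_0$ of codimension $k-1$, and a bi-Lipschitz homeomorphism
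\[
(z_1,\dots,z_{k-1},\theta)\colon\cB\to\RR^{k-1}\times\cB_0
\]
sending $\Phi$ to $0$, with the following property. Put $z_k=0$. For $\Phi'$ near $\Phi$, all equilibrium measures of $\Phi'$ lie in $N_1\cup\dots\cup N_k$, and $N_j$ contains one if and only if $z_j(\Phi')=\max_i z_i(\Phi')$.
\end{maintheorem}

Thus any $j$ of the phases coexist on a Lipschitz manifold of codimension $j-1$. This is the phase diagram of Pirogov--Sinai theory~\cite{PS}, obtained at all temperatures and in the whole space $\cB$.

The proofs rest on restricting the variational principle. Penrose and Lebowitz~\cite{PL} described metastable states by forbidding phase separation. On $\ZZ^d$ the restriction is felt locally, and the maximizers are not Gibbs. Over a non-amenable group one can forbid phase separation by a spectral inequality instead. This inequality is a closed condition, and it is preserved by every local random modification of the configuration. Such modifications are all that is needed to derive the Gibbs property, so the restricted maximizers are Gibbs (Theorem~\ref{thm:constrained}). Without the restriction, the same argument gives the theorem of~\cite{BM} for absolutely summable interactions.

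Several ingredients have precedents. The entropy estimate of Section~\ref{sec:updates} is a form of Holley's free energy argument~\cite{Hol}, which Shriver~\cite{Shr1} adapted to sofic approximations; see also~\cite{Shr3} on the metastability of Glauber dynamics on finite models. A uniform gap makes ergodicity a closed condition in the work of Glasner and Weiss~\cite{GW} on property (T). Expander approximations are known to exclude non-ergodic measures~\cite{Bow}. Lemma~\ref{lem:gap}(4) is an analogue, for the tail $\sigma$-algebra, of a theorem of Hayes~\cite{Hay} on Pinsker factors.

We give two applications. First, no interaction on a full shift can force all of its ergodic Gibbs measures to break a spin symmetry (Theorem~\ref{thm:sym}). Second, the hypotheses above hold for the Ising model at all but countably many temperatures in the coexistence region (Proposition~\ref{prop:ising}), so its two phases survive arbitrary small perturbations. We do not settle whether invariant Gibbs measures exist over all non-sofic groups, nor whether the loop of Theorem~\ref{thm:B} always passes through zero field.

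\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and introduces the classes of measures with spectral gap. Section~\ref{sec:sofic} recalls sofic pressure and proves the restricted Lanford--Ruelle theorem. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:meta}, \ref{sec:vdw} and~\ref{sec:rule}. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:beyond} the open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Shift spaces and interactions}
Let $\Gamma$ be a countably infinite group and $A$ a finite set. The group acts on $A^\Gamma$ by $(gx)(h)=x(g^{-1}h)$, and a \emph{subshift} is a closed invariant set $X\subset A^\Gamma$. We give the set $\Prob_\Gamma(X)$ of invariant Borel probability measures the weak-$*$ topology, and we write $B\Subset\Gamma$ for a finite subset.

For $B\Subset\Gamma$ and $p\in A^B$, let $x^p$ be the result of overwriting $x$ by $p$ on $B$. For $x\in X$ put
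\[
L_B(x)=\{p\in A^B: x^p\in X\}.
\]
The subshift has the \emph{topological Markov property} if for each $B\Subset\Gamma$ there is a finite set $\widehat B\supset B$ such that $L_B(x)$ depends only on $x|_{\widehat B\setminus B}$. Full shifts and shifts of finite type have this property~\cite{BM}. We assume from now on that $X$ has it.

An \emph{interaction} is a family of functions $\Phi_F\colon X\to\RR$, indexed by the non-empty sets $F\Subset\Gamma$, such that $\Phi_F$ depends only on $x|_F$ and $\Phi_{gF}(gx)=\Phi_F(x)$. The interactions with
\[
\|\Phi\|=\sum_{F\ni1_\Gamma}\|\Phi_F\|_\infty<\infty
\]
form the Banach space $\cB$. The \emph{mean energy} of $\mu\in\Prob_\Gamma(X)$ is
\[
e_\Phi(\mu)=\sum_{F\ni 1_\Gamma}\frac1{|F|}\int\Phi_F\dd\mu .
\]
It is continuous in $\mu$ and linear in $\Phi$, and $|e_\Phi(\mu)|\le\|\Phi\|$. If $f$ depends only on the coordinates in a non-empty finite set $F_0$, then $\Psi_F=\sum_{g:\,gF_0=F}f\circ g^{-1}$ defines an interaction with $e_\Psi(\mu)=\int f\dd\mu$.

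\subsection{Gibbs measures}
We use the sign convention of~\cite{BM}. For $B\Subset\Gamma$ put $E^\Phi_B=\sum_{F\cap B\ne\varnothing}\Phi_F$, a uniformly convergent series. Define
\[
\gamma^\Phi_B(p\mid x)=\frac{\exp E_B^\Phi(x^p)}{Z_B^\Phi(x)}\quad\text{for }p\in L_B(x),
\qquad Z_B^\Phi(x)=\sum_{p\in L_B(x)}\exp E_B^\Phi(x^p),
\]
and let $\gamma^\Phi_B(p\mid x)=0$ for other $p$. A measure is \emph{Gibbs} for $\Phi$ if, for each $B$, its conditional distribution on $B$ given the other coordinates is $\gamma_B^\Phi$. On a full shift it suffices to check this for single sites~\cite[Theorem 1.33]{Geo}. A Gibbs measure is extremal exactly when its tail $\sigma$-algebra is trivial~\cite[Chapter 7]{Geo}.

\subsection{Measures with spectral gap}
Assume that $\Gamma$ is non-amenable, and let $\lambda$ be its left regular representation. Let $Q\Subset\Gamma$ be a symmetric set which generates a non-amenable subgroup. By Kesten's theorem~\cite{Kes}, the operator $|Q|^{-1}\sum_{g\in Q}\lambda(g)$ has norm $\rho(Q)<1$.

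For $\mu\in\Prob_\Gamma(X)$, let $\pi_\mu$ be the Koopman representation and put $M_\mu=|Q|^{-1}\sum_{g\in Q}\pi_\mu(g)$. We write $L^2_0(\mu)$ for the functions of mean zero.

\begin{definition}
A \emph{gap class} is a set of the form
\[
\cS(Q,\kappa)=\big\{\mu\in\Prob_\Gamma(X):\ \langle M_\mu f,f\rangle\le\kappa\|f\|^2\text{ for all }f\in L^2_0(\mu)\big\},
\]
where $Q$ is as above and $\rho(Q)\le\kappa<1$.
\end{definition}

\begin{lemma}\label{lem:gap}
Let $\Gamma$ be non-amenable.
\begin{enumerate}
\item Any finite set of measures with spectral gap is contained in a gap class. If $\Gamma$ has property (T), a single gap class contains all ergodic measures.
\item Gap classes are compact and consist of ergodic measures.
\item If $\mu$ belongs to a gap class, then so does every measure in $\Prob_\Gamma(X)$ which is a factor of the product of $\mu$ with a Bernoulli shift.
\item A measure in $\Prob_\Gamma(X)$ with trivial tail belongs to every gap class.
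\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
\langle f-M_\mu f,f\rangle=\frac1{2|Q|}\sum_{g\in Q}\|\pi_\mu(g)f-f\|^2 .
\]
Choose $Q$ large enough to witness the absence of almost invariant vectors for each of the given measures, or to contain a Kazhdan set. Then choose $\kappa$ close enough to $1$.

(2) By density, $\mu\in\cS(Q,\kappa)$ if and only if every real $f\in C(X)$ satisfies
\begin{equation}\label{eq:closed}
\frac1{|Q|}\sum_{g\in Q}\int f\cdot(f\circ g)\dd\mu-\Big(\int f\dd\mu\Big)^2\le\kappa\Big(\int f^2\dd\mu-\Big(\int f\dd\mu\Big)^2\Big).
\end{equation}
This is a closed condition on $\mu$. Since $\kappa<1$, there is no non-zero invariant function in $L^2_0(\mu)$.

(3) Let $\beta$ be a Bernoulli shift. Then
\[
L^2_0(\mu\times\beta)=L^2_0(\mu)\oplus\big(L^2(\mu)\otimes L^2_0(\beta)\big).
\]
The representation on $L^2_0(\beta)$ is a sum of quasi-regular representations with finite stabilizers, so it is contained in a multiple of $\lambda$. By Fell's absorption principle, the same holds for the second summand. The averaging operator therefore has norm at most $\rho(Q)\le\kappa$ there. The defining inequality thus holds for $\mu\times\beta$, and it passes to factors.

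(4) For $B\Subset\Gamma$, let $T_B$ be the conditional expectation given the coordinates outside $B$. Consider the operator
\[
D_Bf=(f-T_{gB}f)_{g\in\Gamma}\in\ell^2(\Gamma)\otimes L^2(\mu),
\]
defined on those $f$ for which the right side is square summable. It is closed, because each of its coordinates is bounded. Its domain contains the locally constant functions, so it is densely defined. It intertwines $\pi_\mu$ with $\lambda\otimes\pi_\mu$, which is a multiple of $\lambda$.

By polar decomposition, the restriction of $\pi_\mu$ to $(\ker D_B)^\perp$ embeds in a multiple of $\lambda$. Hence $M_\mu$ has norm at most $\rho(Q)$ on this subspace. The kernels decrease as $B$ increases to $\Gamma$. A function in all of them is tail measurable, hence constant. So the increasing union of the spaces $(\ker D_B)^\perp$ is dense in $L^2_0(\mu)$.
\end{proof}

\section{Sofic groups and sofic pressure}\label{sec:sofic}

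\subsection{Sofic entropy and equilibrium measures}
Fix a sofic approximation sequence $\Sigma=\{\sigma_i\colon\Gamma\to\operatorname{Sym}(V_i)\}$ with $|V_i|\to\infty$, and write $v\cdot g=\sigma_i(g^{-1})v$. Given $K\Subset\Gamma$, call $v\in V_i$ \emph{$K$-good} if $g\mapsto v\cdot g$ is injective on $K$ and $(v\cdot g)\cdot g'=v\cdot(gg')$ for all $g,g'\in K$. For each $K$, the proportion of $K$-good vertices tends to $1$.

For $w\in A^{V_i}$, define the pullback names $w_v\in A^\Gamma$ by $w_v(g)=w(v\cdot g)$, and let $\xi(w)=|V_i|^{-1}\sum_v\delta_{w_v}$ be their empirical distribution. For $O\subset\Prob(A^\Gamma)$, put $\Omega_i(O)=\{w:\xi(w)\in O\}$. The \emph{sofic entropy} of $\mu\in\Prob_\Gamma(X)$ is
\[
h_\Sigma(\mu)=\inf_{O}\limsup_{i\to\infty}\frac1{|V_i|}\log|\Omega_i(O)|,
\]
where $O$ ranges over the open neighborhoods of $\mu$. It takes values in $\{-\infty\}\cup[0,\log|A|]$ and is upper semi-continuous. Bernoulli measures have nonnegative entropy~\cite{Bow}.

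Set
\[
p_\Phi(\mu)=h_\Sigma(\mu)+e_\Phi(\mu),\qquad P(\Phi)=\max_{\mu\in\Prob_\Gamma(X)}p_\Phi(\mu).
\]
By Chung's variational principle~\cite{Chu} (see also~\cite[Section 3]{BM}), $P(\Phi)$ is the topological sofic pressure. We assume that $X$ has nonnegative sofic topological entropy, so that $P(\Phi)$ is finite. The maximizers of $p_\Phi$ are the \emph{equilibrium measures} for $\Phi$.

We call $\Sigma$ an \emph{expander sequence} if there are a finite symmetric set $Q$ and $\kappa<1$ such that
\begin{equation}\label{eq:exp}
\frac1{|Q|}\sum_{g\in Q}\sum_{v\in V_i}f(v)f(v\cdot g)\le\kappa\sum_{v\in V_i}f(v)^2
\end{equation}
for all $i$ and all $f\colon V_i\to\RR$ of mean zero. The congruence quotients of $\mathrm{SL}_3(\ZZ)$ are an example.

\begin{lemma}\label{lem:expander}
If $\Gamma$ is non-amenable and $\Sigma$ is an expander sequence, then a single gap class contains every $\mu$ with $h_\Sigma(\mu)\ge0$.
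\end{lemma}

\begin{proof}
After enlarging $Q$ and $\kappa$, we may assume that $\rho(Q)\le\kappa<1$. If $h_\Sigma(\mu)\ge0$, there are $w\in A^{V_i}$, along a subsequence, with $\xi(w)\to\mu$. Let $f$ be locally constant, and apply~\eqref{eq:exp} to the function $v\mapsto f(w_v)$ minus its mean. In the limit we obtain~\eqref{eq:closed} for $f$, and such functions are dense in $C(X)$.
\end{proof}

\subsection{Local updates}\label{sec:updates}
A \emph{rule} consists of finite sets $1_\Gamma\in B\subset\widehat B\subset R$ and a probability kernel $q(p\mid x)$ from $A^{R\setminus B}$ to $A^B$, such that $q(\cdot\mid x)$ is supported on $L_B(x)$ whenever $x\in X$. We denote the rule by $q$. On a full shift we may take $\widehat B=B$.

Given a rule and $t\in[0,1]$, modify a configuration $x$ as follows. Declare each $g\in\Gamma$ a candidate with probability $t$, independently. Call $g$ \emph{active} if it is the only candidate in $gRR^{-1}$. This has probability
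\[
\tau=t(1-t)^{|RR^{-1}|-1}=t+O(t^2).
\]
For each active $g$, resample the pattern of $x$ on $gB$ from $q(\cdot\mid g^{-1}x)$, independently.

The sets $gR$ with $g$ active are disjoint. Hence any finite number of these replacements keeps a configuration in $X$, and so do all of them, because $X$ is closed. If $x$ has law $\mu\in\Prob_\Gamma(X)$, we write $\mu^{q,t}\in\Prob_\Gamma(X)$ for the law of the result. It is a factor of the product of $\mu$ with a Bernoulli shift, and $\mu^{q,t}\to\mu$ as $t\to0$.

Write $H$ for Shannon entropy, and $H_\mu(B\mid C)$ for the entropy of $x|_B$ given $x|_C$ under $\mu$. Define
\begin{align*}
I(\mu,q)&=\int H\big(q(\cdot\mid x)\big)\dd\mu(x)-H_\mu(B\mid R\setminus B),\\
D_\Phi(\mu,q)&=\int\sum_pq(p\mid x)\big(E_B^\Phi(x^p)-E_B^\Phi(x)\big)\dd\mu(x).
\end{align*}

\begin{lemma}\label{lem:energy}
As $t\to0$, we have $e_\Phi(\mu^{q,t})=e_\Phi(\mu)+tD_\Phi(\mu,q)+o(t)$.
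\end{lemma}

\begin{proof}
Put $\delta(F)=\int\sum_pq(p\mid x)(\Phi_F(x^p)-\Phi_F(x))\dd\mu$, which vanishes unless $F$ meets $B$. The value of $\Phi_F$ can change only if some element of $FB^{-1}$ is active. Each of these elements is the only active one among them with probability $t+O(t^2)$, and two are active with probability $O(t^2)$. By invariance of $\mu$,
\[
\frac1t\Big(\int\Phi_F\dd\mu^{q,t}-\int\Phi_F\dd\mu\Big)\longrightarrow\sum_{g\in\Gamma}\delta(g^{-1}F).
\]
The left side is bounded in absolute value by $2|F||B|\|\Phi_F\|_\infty$. So we may multiply by $1/|F|$ and sum over $F\ni1_\Gamma$, by dominated convergence. Each finite set $F'$ equals $g^{-1}F$ for exactly $|F'|$ pairs $(g,F)$ with $F\ni1_\Gamma$. The sum is therefore $\sum_{F'}\delta(F')=D_\Phi(\mu,q)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $h_\Sigma(\mu)\ge0$, then $h_\Sigma(\mu^{q,t})\ge h_\Sigma(\mu)+\tau I(\mu,q)$.
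\end{lemma}

\begin{proof}
We perform the same update on the finite models. Let $V_i^*$ be the set of $(R\cup R^{-1})^2$-good vertices, and choose candidates in $V_i$ independently with probability $t$. Call $v$ active if $v\in V_i^*$ and $v$ is the only candidate in $v\cdot RR^{-1}$. Each $v\in V_i^*$ is active with probability $\tau$, and the sets $v\cdot R$ with $v$ active are disjoint. Given $w\in A^{V_i}$, resample its restriction to $v\cdot B$ from $q(\cdot\mid w_v)$ for each active $v$, and call the result $w'$.

Fix $\varepsilon>0$ and an open neighborhood $O'$ of $\mu^{q,t}$. For each cylinder set $C$ there is a locally constant function $\varphi_C$ on $A^\Gamma$ such that $\int\varphi_C\dd\mu=\mu^{q,t}(C)$ and
\[
\EE\,\xi(w')(C)=\int\varphi_C\dd\xi(w)+o(1)\qquad(i\to\infty),
\]
uniformly in $w$. Indeed, $\varphi_C(x)$ is the probability that the update of $x$ lies in $C$. The variance of $\xi(w')(C)$ is $O(1/|V_i|)$, because it is an average of indicators each of which is independent of all but boundedly many others. By Chebyshev's inequality, for every sufficiently small open neighborhood $O$ of $\mu$,
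\begin{equation}\label{eq:conc}
\Pr\big(w'\in\Omega_i(O')\big)\to1\quad\text{uniformly over }w\in\Omega_i(O).
\end{equation}

Take $O$ convex, and consider an index $i$ with $\Omega_i(O)\ne\varnothing$. Let $W$ be uniform on $\Omega_i(O)$ and independent of the active set $M$, and let $W'$ be its update. Fix a value of $M$, and let $Y$ be the restriction of $W$ to the complement of $M\cdot B$. This complement contains $v\cdot(R\setminus B)$ for every $v\in M$. Therefore, for this value of $M$,
\begin{align*}
H(W')&=H(Y)+\sum_{v\in M}\EE\,H\big(q(\cdot\mid W_v)\big),\\
H(W)&\le H(Y)+\sum_{v\in M}H\big(W|_{v\cdot B}\ \big|\ W|_{v\cdot(R\setminus B)}\big).
\end{align*}
Subtract, and average over $M$. Since conditioning on $M$ does not increase entropy,
\[
H(W')\ge\log|\Omega_i(O)|+\tau\sum_{v\in V_i^*}\Big(\EE\,H\big(q(\cdot\mid W_v)\big)-H\big(W|_{v\cdot B}\ \big|\ W|_{v\cdot(R\setminus B)}\big)\Big).
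\]
Conditional entropy is concave in the joint law. So the last sum is at least $|V_i^*|\,I(\bar\mu_i,q)$, where $\bar\mu_i$ is the average of the laws of $W_v$ over $v\in V_i^*$. The function $I(\cdot,q)$ is continuous, and $\bar\mu_i$ is within $o(1)$ in total variation of a measure in $O$. Hence, for $O$ small and $i$ large,
\[
H(W')\ge\log|\Omega_i(O)|+|V_i|\big(\tau I(\mu,q)-\varepsilon\big).
\]
On the other hand, \eqref{eq:conc} gives $H(W')\le\log|\Omega_i(O')|+o(|V_i|)$. It follows that
\[
\limsup_{i\to\infty}\frac1{|V_i|}\log|\Omega_i(O')|\ge h_\Sigma(\mu)+\tau I(\mu,q)-\varepsilon .
\]
As $\varepsilon$ and $O'$ were arbitrary, this proves the lemma.
\end{proof}

Define the \emph{gain} of a rule by $G_\Phi(\mu,q)=I(\mu,q)+D_\Phi(\mu,q)$. The two lemmas show that, when $h_\Sigma(\mu)\ge0$,
\begin{equation}\label{eq:gain}
p_\Phi(\mu^{q,t})\ge p_\Phi(\mu)+t\,G_\Phi(\mu,q)+o(t).
\end{equation}

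\subsection{A restricted Lanford--Ruelle theorem}
The \emph{heat-bath rule} $q^\Phi_{B,R}$ is defined like $\gamma_B^\Phi$, but using only the terms $\Phi_F$ with $F\subset R$. On patterns which do not occur in $X$ it is defined arbitrarily. For $\mu\in\Prob_\Gamma(X)$, let $\mu_B(\cdot\mid x)$ be the conditional distribution on $B$ given the other coordinates. We write $\mathrm{KL}$ for relative entropy.

\begin{lemma}\label{lem:KL}
As $R$ increases to $\Gamma$,
\[
G_\Phi(\mu,q^\Phi_{B,R})\longrightarrow\int\mathrm{KL}\big(\mu_B(\cdot\mid x)\,\big\|\,\gamma^\Phi_B(\cdot\mid x)\big)\dd\mu(x).
\]
In particular, if no heat-bath rule for $\Phi$ has positive gain, then $\mu$ is Gibbs for $\Phi$. On a full shift it is enough to consider $B=\{1_\Gamma\}$.
\end{lemma}

\begin{proof}
The kernels $q^\Phi_{B,R}$ converge uniformly on $X$ to $\gamma=\gamma_B^\Phi$. By martingale convergence, $H_\mu(B\mid R\setminus B)\to H_\mu(B\mid\Gamma\setminus B)$. Moreover,
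\[
H\big(\gamma(\cdot\mid x)\big)+\sum_p\gamma(p\mid x)E^\Phi_B(x^p)=\log Z_B^\Phi(x).
\]
So the gain converges to
\[
\int\big(\log Z_B^\Phi-E_B^\Phi\big)\dd\mu-H_\mu(B\mid\Gamma\setminus B)
=-\int\log\gamma(x|_B\mid x)\dd\mu-H_\mu(B\mid\Gamma\setminus B),
\]
which is the stated relative entropy. If the limit is at most $0$, then $\mu_B=\gamma$ almost surely. By invariance, it suffices to have this for the sets $B$ which contain $1_\Gamma$.
\end{proof}

\begin{theorem}\label{thm:constrained}
Let $\cC\subset\Prob_\Gamma(X)$ be a set which contains $\nu^{q,t}$ whenever $\nu\in\cC$, $t\in[0,1]$ and $q$ is a heat-bath rule for $\Phi$. Suppose that $\mu\in\cC$ satisfies $h_\Sigma(\mu)\ge0$ and is a local maximum of $p_\Phi|_{\cC}$. Then $\mu$ is Gibbs for $\Phi$. If $\Gamma$ is non-amenable, this applies to every gap class.
\end{theorem}

\begin{proof}
Since $\mu^{q,t}\to\mu$ within $\cC$, inequality~\eqref{eq:gain} shows that no heat-bath rule has positive gain. Now apply Lemma~\ref{lem:KL}. Gap classes are closed under all updates by Lemma~\ref{lem:gap}(3).
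\end{proof}

In the rest of the paper, $\Gamma$ is non-amenable.

\section{Proof of the metastability theorem}\label{sec:meta}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cS$ be a gap class containing $\mu$. Let $N$ be a closed neighborhood of $\mu$ which contains no other ergodic equilibrium measure for $\Phi$. For $\Phi'\in\cB$ define the \emph{metastable pressure}
\begin{equation}\label{eq:Pi}
\Pi(\Phi')=\max\{p_{\Phi'}(\nu):\nu\in N\cap\cS\}.
\end{equation}
The maximum is attained, because $N\cap\cS$ is compact and $p_{\Phi'}$ is upper semi-continuous. It is finite, because $\mu\in N\cap\cS$. The function $\Pi$ is convex and $1$-Lipschitz, and $\Pi(\Phi)=P(\Phi)$. Let $\mu_{\Phi'}$ be any maximizer. Elements of $\cS$ are ergodic, so $\mu$ is the only maximizer when $\Phi'=\Phi$.

Let $O$ be an open neighborhood of $\mu$. The compact set $(N\cap\cS)\setminus O$ contains no equilibrium measure for $\Phi$. Hence $p_\Phi\le P(\Phi)-3\varepsilon$ on this set, for some $\varepsilon>0$. If $\|\Phi'-\Phi\|<\varepsilon$, then $p_{\Phi'}\le P(\Phi)-2\varepsilon$ on this set, whereas $p_{\Phi'}(\mu)\ge P(\Phi)-\varepsilon$. So $\mu_{\Phi'}\in O$. This proves that $\mu_{\Phi'}\to\mu$ as $\Phi'\to\Phi$. It follows that
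\[
h_\Sigma(\mu_{\Phi'})=\Pi(\Phi')-e_{\Phi'}(\mu_{\Phi'})\longrightarrow P(\Phi)-e_\Phi(\mu)=h_\Sigma(\mu).
\]

For $\Phi'$ near $\Phi$, the measure $\mu_{\Phi'}$ lies in the interior of $N$. It is then a local maximum of $p_{\Phi'}$ on $\cS$, so it is Gibbs for $\Phi'$ by Theorem~\ref{thm:constrained}. It is ergodic because it belongs to $\cS$.

Finally, the definition of $\Pi$ gives
\begin{equation}\label{eq:sandwich}
e_\Psi(\mu_{\Phi'})\le\Pi(\Phi'+\Psi)-\Pi(\Phi')\le e_\Psi(\mu_{\Phi'+\Psi})\qquad(\Phi',\Psi\in\cB).
\end{equation}
Take $\Phi'=\Phi$, replace $\Psi$ by $t\Psi$ and let $t\to0$. This shows that the derivative of $\Pi$ at $\Phi$ in the direction $\Psi$ is $e_\Psi(\mu)$.
\end{proof}

\begin{corollary}\label{cor:open}
Suppose that $\Phi$ has two distinct equilibrium measures $\mu_1,\mu_2$ as in Theorem~\ref{thm:A}. Then every interaction in a neighborhood of $\Phi$ has at least two ergodic Gibbs measures of nonnegative sofic entropy. On an open dense subset of that neighborhood, one of them is not an equilibrium measure.
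\end{corollary}

\begin{proof}
Choose $\Psi\in\cB$ with $e_\Psi(\mu_1)-e_\Psi(\mu_2)=2$. In the preceding proof, choose the neighborhoods $N_1,N_2$ so small that $e_\Psi(\nu_1)-e_\Psi(\nu_2)\ge1$ whenever $\nu_j\in N_j$. The two continuations are then distinct.

By~\eqref{eq:sandwich}, the difference $\Pi_1-\Pi_2$ of the metastable pressures is strictly increasing along every line in the direction $\Psi$. So its zero set is closed and nowhere dense. Off that set, the continuation with the smaller pressure is not an equilibrium measure.
\end{proof}

The isolation hypothesis cannot be dropped.

\begin{example}
Let $\Gamma=\ZZ^2\times F_2$. Put the low-temperature Ising interaction on each coset of $\ZZ^2$, with no coupling between cosets. In any field $b\ne0$ there is a unique Gibbs measure, which is therefore the equilibrium measure. As $b\downarrow0$ these measures converge to the product $\mu$ of the plus phases. So $\mu$ is an equilibrium measure at $b=0$, by upper semi-continuity. It has trivial tail, being the maximal Gibbs measure of a ferromagnet. For $b<0$, however, the only Gibbs measure has negative magnetization, so $\mu$ has no continuation.
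\end{example}

\section{The van der Waals loop}\label{sec:vdw}

In this section $X=A^\Gamma$. We regard $u$ as a single-site interaction, so that the density of $\nu$ is $e_u(\nu)$. Put $J=(\min u,\max u)$ and fix a gap class $\cS$. For $y\in J$ define
\[
s(y)=\max\{p_\Phi(\nu):\nu\in\cS,\ e_u(\nu)=y\}.
\]
By Lemma~\ref{lem:gap}(4), $\cS$ contains a Bernoulli measure of density $y$, so $s(y)$ is finite. By compactness, the maximum is attained and $s$ is upper semi-continuous. Let $\nu_y$ be a maximizer.

All rules in this section have $B=\{1_\Gamma\}$. For fixed $y$, we abbreviate
\[
G(q)=G_\Phi(\nu_y,q),\qquad d(q)=D_u(\nu_y,q)=\int\sum_{a\in A}q(a\mid x)u(a)\dd\nu_y(x)-y .
\]
The density of $\nu_y^{q,t}$ is exactly $y+\tau d(q)$, and $G_{\Phi+bu}(\nu_y,q)=G(q)+b\,d(q)$.

\begin{lemma}\label{lem:multiplier}
For each $y\in J$ there is $b(y)\in\RR$ such that $\nu_y$ is Gibbs for $\Phi+b(y)u$. The function $b$ is bounded on compact subsets of $J$.
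\end{lemma}

\begin{proof}
If $d(q)=0$, then $\nu_y^{q,t}$ belongs to $\cS$ and has density $y$. Hence $G(q)\le0$ by~\eqref{eq:gain}.

There are rules with $d>0$ and rules with $d<0$: always write a symbol at which $u$ is largest, or always one at which it is smallest. Let $q_1,q_2$ be any rules with $d(q_1)>0>d(q_2)$. Choose $\vartheta\in(0,1)$ with $\vartheta d(q_1)+(1-\vartheta)d(q_2)=0$. Consider the rule $q=\vartheta q_1+(1-\vartheta)q_2$, whose window $R$ is the union of the two windows. Enlarging the window does not increase $H_{\nu_y}(B\mid R\setminus B)$, and Shannon entropy is concave. Thus
\[
\vartheta G(q_1)+(1-\vartheta)G(q_2)\le G(q)\le0,
\quad\text{that is,}\quad
\frac{G(q_1)}{d(q_1)}\le\frac{G(q_2)}{d(q_2)} .
\]
So there is a real number $b$ with
\[
\sup_{d(q)>0}\frac{G(q)}{d(q)}\le-b\le\inf_{d(q)<0}\frac{G(q)}{d(q)}.
\]
Then $G(q)+b\,d(q)\le0$ for every rule. By Lemma~\ref{lem:KL}, $\nu_y$ is Gibbs for $\Phi+bu$.

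For $\Phi+bu$, the ratio of the single-site conditional probabilities of symbols $a$ and $a'$ is at most $\exp(2\|\Phi\|+b(u(a)-u(a')))$. Hence the density of any Gibbs measure tends uniformly to $\max u$ as $b\to+\infty$, and to $\min u$ as $b\to-\infty$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:slope}
The function $s$ is locally Lipschitz on $J$, and $s'(y)=-b(y)$ wherever $s$ is differentiable.
\end{lemma}

\begin{proof}
Fix $y\in J$ and $\varepsilon>0$. Write $b=b(y)$ and let $b'=b\pm\varepsilon$. Denote by $\gamma$ and $\gamma'$ the single-site Gibbs kernels of $\Phi+bu$ and $\Phi+b'u$. Let $q$ be the heat-bath rule for $\Phi+b'u$ with window $R$. Since $\nu_y$ has conditional distributions $\gamma$, Lemma~\ref{lem:KL} shows that, as $R$ increases to $\Gamma$,
\[
G(q)+b'd(q)\longrightarrow\int\mathrm{KL}(\gamma\,\|\,\gamma')\dd\nu_y>0 .
\]
At the same time,
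\[
d(q)\longrightarrow\int\sum_a\big(\gamma'(a\mid x)-\gamma(a\mid x)\big)u(a)\dd\nu_y .
\]
This limit is non-zero and has the sign of $b'-b$, because $\gamma'$ is an exponential tilt of $\gamma$ by the non-constant function $u$.

Fix $R$ so large that $G(q)>-b'd(q)$ and $d(q)$ has the sign of $b'-b$. By~\eqref{eq:gain}, for all small $t$,
\[
s\big(y+\tau d(q)\big)\ge p_\Phi(\nu_y^{q,t})\ge s(y)-b'\tau d(q).
\]
As $t$ varies, $\tau d(q)$ covers an interval on one side of $0$. Using both signs, we obtain
\begin{equation}\label{eq:subgrad}
s(y+\delta)\ge s(y)-b(y)\delta-\varepsilon|\delta|\qquad\text{for all sufficiently small }|\delta|.
\end{equation}

In particular, $s$ is lower semi-continuous, and hence continuous. Consider a compact interval in $J$ on which $|b|\le C$. By~\eqref{eq:subgrad}, the lower right Dini derivative of $s$ is at least $-C$ there, and the upper left Dini derivative is at most $C$. A continuous function with these two properties is $C$-Lipschitz. Where $s$ is differentiable, \eqref{eq:subgrad} gives $s'(y)=-b(y)$.
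\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Lemma~\ref{lem:multiplier}, since elements of $\cS$ are ergodic.

For the second, choose $\cS$ to contain the two given equilibrium measures. They are Gibbs, so they have full support and $y_1,y_2\in J$. We have $s(y_1)=s(y_2)=P(\Phi)$. By Lemma~\ref{lem:slope},
\[
\int_{y_1}^{y_2}b(y)\dd y=s(y_1)-s(y_2)=0 .
\]

Under the last hypothesis, $s<P(\Phi)$ on $(y_1,y_2)$. Thus $s'$, and with it $b$, takes each sign on a set of positive measure. For $y\in(y_1,y_2)$ and $b=b(y)$, comparison with the two equilibrium measures gives
\[
p_{\Phi+bu}(\nu_y)=s(y)+by<P(\Phi)+\max(by_1,by_2)\le P(\Phi+bu).
\]
So $\nu_y$ is not an equilibrium measure for $\Phi+bu$.
\end{proof}

\section{The Gibbs phase rule}\label{sec:rule}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cS$ be the gap class of Lemma~\ref{lem:expander}. It contains every equilibrium measure of every interaction. In particular $\mu_1,\dots,\mu_k$ are ergodic, hence mutually singular and linearly independent. So there are $\Psi_1,\dots,\Psi_{k-1}\in\cB$ with
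\[
e_{\Psi_i}(\mu_j)=\delta_{ij}\qquad(1\le i<k,\ 1\le j\le k).
\]
Let $\cB_0=\{\Theta\in\cB:e_\Theta(\mu_1)=\dots=e_\Theta(\mu_k)\}$. This is a closed complement of the span of the $\Psi_i$.

Choose disjoint closed neighborhoods $N_j$ of $\mu_j$, as small as desired, on which $|e_{\Psi_i}-\delta_{ij}|\le1/(4k)$ for all $i$. Define $\Pi_j$ by~\eqref{eq:Pi} with $N=N_j$. Outside the interiors of the $N_j$, the function $p_\Phi$ is bounded away from $P(\Phi)$, by upper semi-continuity. As in Section~\ref{sec:meta}, it follows that all equilibrium measures of $\Phi'$ lie in $\bigcup_jN_j$ when $\Phi'$ is near $\Phi$. They also lie in $\cS$. Therefore
\[
P(\Phi')=\max_j\Pi_j(\Phi'),
\]
and $N_j$ contains an equilibrium measure for $\Phi'$ exactly when $\Pi_j(\Phi')$ attains this maximum.

Write a general interaction as $\Phi'=\Phi+\sum_it_i\Psi_i+\Theta$, with $t\in\RR^{k-1}$ and $\Theta\in\cB_0$. Put $z_j=\Pi_j-\Pi_k$ and $\theta(\Phi')=\Theta$. These maps are Lipschitz and vanish at $\Phi$. It remains to invert them.

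Fix $\Theta$, and give $\RR^{k-1}$ the maximum norm. By~\eqref{eq:sandwich} and the choice of the $N_j$, replacing $t$ by $t+t'$ changes $\Pi_j$ by $t'_j$ if $j<k$, and by $0$ if $j=k$, up to an error of at most $|t'|/4$. So the map
\[
t\longmapsto(z_1,\dots,z_{k-1})-t
\]
is $\tfrac12$-Lipschitz on $\RR^{k-1}$. By the contraction principle, $t\mapsto(z_1,\dots,z_{k-1})$ is a bijection with a $2$-Lipschitz inverse. Since the $z_j$ are Lipschitz in $\Theta$, this inverse is Lipschitz in $\Theta$ as well.
\end{proof}

\section{Applications}\label{sec:app}

Our first application concerns symmetry breaking. It produces a non-equilibrium Gibbs measure for $\Phi$ itself, rather than for a perturbation.

\begin{theorem}\label{thm:sym}
Let $\Gamma$ be a non-amenable sofic group and let $\Phi$ be an absolutely summable interaction on $A^\Gamma$. Let $K$ be a group of permutations of $A$ which leaves each $\Phi_F$ unchanged. Then $\Phi$ has an ergodic, $K$-invariant Gibbs measure $\nu$ with $h_\Sigma(\nu)\ge0$. In particular, if no ergodic equilibrium measure is $K$-invariant, then $\nu$ is not an equilibrium measure.
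\end{theorem}

\begin{proof}
Let $\cC$ be the set of $K$-invariant elements of a gap class. It is compact and contains the uniform Bernoulli measure. The heat-bath rules for $\Phi$ commute with $K$, so the corresponding updates preserve $\cC$. Apply Theorem~\ref{thm:constrained} to a maximizer of $p_\Phi$ on $\cC$.
\end{proof}

We next verify the hypotheses of the main theorems outside any perturbative regime. Suppose that $\Gamma$ has a finite symmetric generating set $S\not\ni1_\Gamma$. Consider the Ising interaction on its Cayley graph, with coupling $\beta>0$ and field $b$. Write $P(\beta,b)$ for its pressure, $m^+(b)$ for the magnetization of the plus state, and $\mu^\pm$ for the plus and minus states at $b=0$.

For free groups, Shriver~\cite{Shr2} proved that $\mu^\pm$ are equilibrium measures. The use of the GHS inequality below is modelled on Dembo and Montanari~\cite{DM}.

\begin{proposition}\label{prop:ising}
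For all but countably many $\beta$, the ergodic equilibrium measures of the zero-field Ising model are exactly $\mu^+$ and $\mu^-$.
\end{proposition}

\begin{proof}
Let $G_i$ be the graph on $V_i$ with edges $\{v,v\cdot s\}$, $s\in S$. These graphs converge locally to the Cayley graph. By the variational principle, $P(\beta,b)=\limsup_i|V_i|^{-1}\log Z_i(\beta,b)$, where $Z_i$ is the Ising partition function of $G_i$.

Fix $b>0$ and an integer $r\geq 1$. Let $v$ be a vertex whose ball of radius $r+1$ is that of the Cayley graph, and let $m_v$ be its magnetization. By the GHS inequality, $m_v$ is concave along nonnegative increments of nonnegative fields. In particular,
\[
\sum_w\operatorname{Cov}(x_v,x_w)=\frac{\partial m_v}{\partial b}\le\frac1b .
\]
The terms are nonnegative, so some sphere about $v$ of radius between $1$ and $r$ contributes at most $1/(br)$. Add the field $\beta|S|$ on that sphere. By concavity, this raises $m_v$ by at most $\beta|S|/(br)$. By Griffiths' inequalities, the raised value is at least the magnetization of the corresponding ball with plus boundary condition, and hence at least $m^+(b)$.

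Conversely, $m_v$ is at most the magnetization of the ball of radius $r$ with plus boundary condition. Letting $r\to\infty$, we see that the mean magnetization of $G_i$ tends to $m^+(b)$. Therefore
\[
P(\beta,b)-P(\beta,0)=\int_0^bm^+(b')\dd b' .
\]

The magnetization of an equilibrium measure is a subgradient of $P(\beta,\cdot)$. For $b>0$ it is therefore at least $m^+(0)$. Letting $b\downarrow0$, we obtain an equilibrium measure at zero field whose magnetization is at least $m^+(0)$. This measure is Gibbs, so it is stochastically dominated by $\mu^+$, and hence equal to $\mu^+$. By symmetry, $\mu^-$ is an equilibrium measure too.

The convex function $P(\cdot,0)$ is differentiable outside a countable set. At a point of differentiability, every equilibrium measure $\nu$ has the same mean energy as $\mu^+$. We now use a result of Lebowitz~\cite{Leb}: the nearest-neighbor correlations of any zero-field Gibbs measure are at most those of $\mu^+$, and if they are all equal, then all even correlations agree. It follows that the average of $\nu$ and its spin flip is $\frac12(\mu^++\mu^-)$. If $\nu$ is ergodic, then $\nu=\mu^+$ or $\nu=\mu^-$.
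\end{proof}

The measures $\mu^\pm$ have trivial tail. So at every such $\beta$ with $\mu^+\ne\mu^-$, the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} hold, as do those of Theorem~\ref{thm:C} when $\Sigma$ is an expander sequence. In particular, both phases survive every sufficiently small absolutely summable perturbation. The perturbation may be of infinite range, may involve many spins, and need not be ferromagnetic or symmetric.

\section{Beyond the present results}\label{sec:beyond}

The field $b(y)$ of Theorem~\ref{thm:B} changes sign between the two phases, but we have not shown that it is continuous. It might jump over $0$. Theorem~\ref{thm:sym} supplies a Gibbs measure at zero field when the phases break a symmetry, but the general case remains open.

\begin{question}
Suppose that an interaction on a full shift over a non-amenable sofic group has two distinct equilibrium measures with trivial tail. Must it have a third ergodic Gibbs measure?
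\end{question}

Soficity enters the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} only through an upper semi-continuous entropy which is finite on Bernoulli measures and satisfies Lemma~\ref{lem:entropy}. Barbieri and Meyerovitch~\cite[Section 7]{BM} observed that a Lanford--Ruelle theorem for an isomorphism-invariant entropy over all groups would imply Gottschalk's surjunctivity conjecture. That conjecture has since been disproved~\cite{OAI}. The existence of invariant Gibbs measures, proved for sofic groups by Alpeev~\cite{Alp}, can be stated without any entropy. The methods of this paper do not decide it in general.

\begin{question}
Does every finite-range interaction on a full shift over a countable group have a translation-invariant Gibbs measure?
\end{question}

\end{document}
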